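# Petrovskii parabolic problems in Besov and Triebel–Lizorkin spaces of generalized smoothness: the exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los, Mikhailets and Murach proved that a general Petrovskii parabolic problem induces isomorphisms on Hilbert spaces of smoothness $\lambda^s\varphi(\lambda)$, with $\varphi$ slowly varying. At exceptional values of $s$ they define the range only by interpolation. We prove the isomorphism theorem in Besov spaces with $1\le p\le\infty$ and in Triebel–Lizorkin spaces, for every O-regularly varying smoothness above the trace threshold. We describe the range explicitly, with no excluded values, and determine exactly when it is closed in the space of all data.

## 1. Introduction

Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. Put $\Omega=G\times(0,\tau)$ and $\Sigma=\Gamma\times(0,\tau)$. Fix positive integers $N,b,\varkappa_1,\dots,\varkappa_N$. Put $d_i=2b\varkappa_i$ and $m=b\sum_i\varkappa_i$, and fix integers $l_1,\dots,l_m$. Write $z=(x,t)$. For $\gamma=(\alpha,\beta)$ write $\partial^\gamma=\partial_x^\alpha\partial_t^\beta$ and $\langle\gamma\rangle=|\alpha|+2b\beta$. We study the problem

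$$
\begin{aligned}
(Au)_j&:=\sum_i\sum_{\langle\gamma\rangle\le d_i}a_{ji}^\gamma\,\partial^\gamma u_i=f_j&&\text{in }\Omega,\quad 1\le j\le N,\\
B_ju&:=\sum_i\sum_{\langle\gamma\rangle\le l_j+d_i}b_{ji}^\gamma\,\partial^\gamma u_i=g_j&&\text{on }\Sigma,\quad 1\le j\le m,\\
\partial_t^\mu u_i(\cdot,0)&=h_{i,\mu}&&\text{in }G,\quad 1\le i\le N,\ 0\le\mu<\varkappa_i,
\end{aligned}
$$

abbreviated $\Lambda u=F$, where $F=(f,g,h)$.

Our hypotheses are those of [1, Conditions 2.1–2.3]. The coefficients are smooth on $\overline\Omega$ and $\overline\Sigma$. The coefficient of $\partial_t^{\varkappa_i}u_i$ in $(Au)_j$ is $\delta_{ji}$. The system is uniformly $2b$-parabolic in the sense of Petrovskii, and the $B_j$ satisfy the complementing condition. Put $\sigma_0=\max\{0,l_1+1,\dots,l_m+1\}$.

### Known results

The best result in generalized smoothness is due to Los, Mikhailets and Murach [1, Theorem 5.1]; see [2] for $N=1$. For $s>\sigma_0$ and slowly varying $\varphi$, they show that $\Lambda$ is an isomorphism from $\prod_iH^{s+d_i,(s+d_i)/(2b);\varphi}(\Omega)$ onto a space $\mathcal Q^{s,s/(2b);\varphi}$. For $s$ outside a discrete set, this space is given by the classical compatibility conditions. On that set it is *defined* as an interpolation space.

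More is known for power smoothness.

- Solonnikov [3] treated Hölder spaces of noninteger order and $L_p$-Sobolev spaces, $1<p<\infty$.
- The $L_2$ theory is developed in [4, 5]. The book [5] includes low smoothness in modified spaces.
- Integral compatibility conditions at exceptional exponents go back to Grisvard [6]. For problems of first order in $t$, see Grubb–Solonnikov [7] ($p=2$) and Grubb [8] ($1<p<\infty$).
- For problems of first order in $t$ there are also results in mixed norms and weighted spaces [9, 10, 11].
- For second-order equations there are endpoint results in $L_1$ [12] and in Zygmund spaces [13].

### What is new

Under the same hypotheses on the problem, we improve [1, Theorem 5.1] as follows.

1. Hilbert spaces are replaced by Besov spaces with $1\le p\le\infty$, $0<q\le\infty$, and by Triebel–Lizorkin spaces with $1<p,q<\infty$.
2. The smoothness may be any O-regularly varying function. Its index interval may contain several exceptional values.
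3. The bound $\sigma_0$ is lowered to the trace threshold $s_p$ defined in (2.1).
4. The range is described explicitly in every case. In particular, we identify the spaces that [1] defines by interpolation.
5. We give a necessary and sufficient condition for the range to be closed.

For power smoothness, special cases of our theorems are contained in the works above, and we claim no novelty for those. Items 4 and 5 are related to the interpolation of subspaces; see [14, 15] for finite codimension and [16] for infinite codimension.

## 2. Results

### Spaces

A *weight* is a measurable function $\omega:[1,\infty)\to(0,\infty)$ such that, for some $a,a'\in\mathbb R$ and $C\ge1$,

$$C^{-1}\theta^{a}\le\omega(\theta\lambda)/\omega(\lambda)\le C\theta^{a'}\qquad(\lambda,\theta\ge1).$$

These are the O-regularly varying functions. The Matuszewska indices $\underline\omega\le\overline\omega$ are the supremum of the admissible $a$ and the infimum of the admissible $a'$. For $\omega=\lambda^s\varphi(\lambda)$ with $\varphi$ slowly varying, both equal $s$. We write $\omega_k=\omega(2^k)$, and $\omega[a]$ for the weight $\lambda^a\omega(\lambda)$.

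Put $\tilde\Omega=\mathbb R^{n+1}$, $\tilde\Sigma=\Gamma\times\mathbb R$ and $\tilde G=\mathbb R^n$. We treat two cases together:

- **Case B:** $1\le p\le\infty$, $0<q\le\infty$, and $q_*=q$.
- **Case F:** $1<p,q<\infty$, and $q_*=p$.

For a sequence $(v_k)_{k\ge0}$ of functions on $\Omega$ or $\tilde\Omega$, let $\|(v_k)\|_{\mathbb X}$ be its $\ell_q(L_p)$ norm in case B and its $L_p(\ell_q)$ norm in case F. On $\Sigma,\tilde\Sigma,G,\tilde G,\Gamma$ it always denotes the $\ell_{q_*}(L_p)$ norm. "Norm" means quasi-norm if $q<1$.

Let $\delta_k(x,t)=(2^kx,2^{2bk}t)$, with $t$ omitted on $\tilde G$. Fix a Schwartz function $\phi$ whose Fourier transform has compact support and equals $1$ near $0$. Put

$$\phi_k=(\det\delta_k)\,\phi\circ\delta_k,\qquad S_kw=\phi_k*w,\qquad D_k=S_k-S_{k-1},\qquad S_{-1}=0.$$

On Euclidean spaces, $X^\omega$ is the space of tempered distributions with finite norm $\|(\omega_kD_kw)\|_{\mathbb X}$.

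On $\tilde\Sigma$ we only need $\underline\omega>0$. Take a finite partition of unity $\{\chi_\nu\}$ subordinate to charts of $\Gamma$, and cutoffs $\chi_\nu'$ supported in these charts with $\chi'_\nu\chi_\nu=\chi_\nu$. The norm of $w$ is $\sum_\nu\|\chi_\nu w\|_{X^\omega}$, and $S_kw=\sum_\nu\chi_\nu'\,\phi_k*(\chi_\nu w)$, both computed in the charts.

Spaces on $\Omega,\Sigma,G$ are defined by restriction and carry the quotient norm. Set

$$
\mathcal U^\omega=\prod_iX^{\omega[d_i]}(\Omega),\qquad
\mathcal H^\omega=X^\omega(\Omega)^N\times\prod_jX^{\omega[-l_j-1/p]}(\Sigma)\times\prod_{i,\mu}X^{\omega[d_i-2b\mu-2b/p]}(G).
$$

Let $\tilde{\mathcal U}^\omega$ and $\tilde{\mathcal H}^\omega$ be the same products over $\tilde\Omega,\tilde\Sigma,\tilde G$. For $p=q=2$ and $\omega=\lambda^s\varphi$, Plancherel's theorem gives the spaces of [1]. Case F with $q=2$ gives $L_p$-Sobolev spaces, and $p=q=\infty$ gives Hölder–Zygmund spaces, all of generalized smoothness.

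Define

$$s_p=\max\{2b(1/p-1),\ l_1+1/p,\ \dots,\ l_m+1/p\}.\tag{2.1}$$

Then $s_1=\sigma_0$, and $s_p<\sigma_0$ for $p>1$. The condition $\underline\omega>s_p$ says exactly that the weights for $g$ and $h$ have positive lower index.

### Compatibility

Extend all coefficients to $C_b^\infty(\mathbb R^{n+1})$, keeping the normalization $\delta_{ji}$. For smooth $F$ define $v_{i,\mu}=v_{i,\mu}[F]$ by $v_{i,\mu}=h_{i,\mu}$ for $\mu<\varkappa_i$ and, recursively in $r\ge0$,

$$v_{j,\varkappa_j+r}=\partial_t^rf_j(\cdot,0)-\sum_i\sum_{\substack{\langle\gamma\rangle\le d_i\\ \beta<\varkappa_i}}\sum_{\rho\le r}\binom r\rho(\partial_t^{r-\rho}a_{ji}^\gamma)(\cdot,0)\,\partial_x^\alpha v_{i,\beta+\rho}.$$

Put

$$V_{j,r}[F]=\sum_i\sum_{\langle\gamma\rangle\le l_j+d_i}\sum_{\rho\le r}\binom r\rho(\partial_t^{r-\rho}b_{ji}^\gamma)(\cdot,0)\,\partial_x^\alpha v_{i,\beta+\rho},$$

$$\mathcal C_{j,r}F=\partial_t^rg_j(\cdot,0)-V_{j,r}[F]\big|_\Gamma .$$

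For smooth $u$ we have $v_{i,\mu}[\Lambda u]=\partial_t^\mu u_i(\cdot,0)$ and $\mathcal C_{j,r}\Lambda u=0$. The *exceptional values* are

$$e_{j,r}=l_j+2br+(1+2b)/p\qquad(1\le j\le m,\ r=0,1,\dots).$$

For $\tilde F\in\tilde{\mathcal H}^\omega$ we measure the incompatibility of the smoothed data by

$$\mathcal N_{j,r}(\tilde F)=\Big\|\Big(\omega_k2^{-ke_{j,r}}\|\mathcal C_{j,r}S_k\tilde F\|_{L_p(\Gamma)}\Big)_{k\ge0}\Big\|_{\ell_{q_*}}.$$

**Theorem 1 (isomorphism).** *Let $\underline\omega>s_p$. Then $\Lambda:\mathcal U^\omega\to\mathcal H^\omega$ is bounded and injective. Let $F\in\mathcal H^\omega$, and let $\tilde F\in\tilde{\mathcal H}^\omega$ be any extension of $F$. Then $F\in\Lambda\mathcal U^\omega$ if and only if*

$$\mathcal N(\tilde F):=\sum_{e_{j,r}\le\overline\omega}\mathcal N_{j,r}(\tilde F)<\infty .$$

*Moreover, $\Lambda$ is an isomorphism onto the space $\mathcal Q^\omega$ of these $F$, normed by $\inf_{\tilde F}\big(\|\tilde F\|+\mathcal N(\tilde F)\big)$.*

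Let $\mathbf n$ be the inward unit normal on $\Gamma$. Fix $y_0\in(0,1)$ such that $y_0^{2b}<\tau$ and $(x,y)\mapsto x+y\mathbf n(x)$ gives coordinates near $\Gamma$ for $|y|<2y_0$.

**Theorem 2 (form of the conditions).** *Let $\underline\omega>s_p$ and $e=e_{j,r}$, and let $F,\tilde F$ be as in Theorem 1.*

*(a) If $e<\underline\omega$, then $\mathcal C_{j,r}F$ is defined by traces, and $\mathcal N_{j,r}(\tilde F)<\infty$ if and only if $\mathcal C_{j,r}F=0$. In that case $\mathcal N_{j,r}(\tilde F)\lesssim\|\tilde F\|$.*

*(b) Let $q_*=p<\infty$ and $e-1/p<\underline\omega\le\overline\omega<e+1$. Put $\varphi=\omega[-e]$ and*

$$I_{j,r}(F)^p=\int_0^{y_0}\varphi(1/y)^p\int_\Gamma\big|\partial_t^rg_j(x,y^{2b})-V_{j,r}[F](x+y\mathbf n(x))\big|^p\,d\Gamma\,\frac{dy}y .$$

*Then $\|\tilde F\|+\mathcal N_{j,r}(\tilde F)\asymp\|\tilde F\|+I_{j,r}(F)$.*

**Theorem 3 (closed range).** *Let $\underline\omega>s_p$. The range of $\Lambda$ is closed in $\mathcal H^\omega$, equivalently $\|u\|_{\mathcal U^\omega}\lesssim\|\Lambda u\|_{\mathcal H^\omega}$, if and only if no $e_{j,r}$ lies in $[\underline\omega,\overline\omega]$.*

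Taking $p=q=2$ and $\omega=\lambda^s\varphi$ gives the following.

**Corollary.** *The isomorphism theorem of [1] holds for all $s>\max\{-b,l_1+\frac12,\dots,l_m+\frac12\}$. The range consists of the data with $\mathcal C_{j,r}F=0$ whenever $e_{j,r}<s$ and $I_{j,r}(F)<\infty$ whenever $e_{j,r}=s$. Its norm is equivalent to $\|F\|+\sum_{e_{j,r}=s}I_{j,r}(F)$. At an exceptional $s$ it is not closed in the space of all data, whatever $\varphi$ is.*

### The input from parabolic theory

Write $H^\sigma$ for $X^\omega$ with $p=q=2$ and $\omega=\lambda^\sigma$. Parabolicity enters the proofs only through the following known result. It goes back to [3, Theorem 5.4] and [5, Theorem 5.7]. As stated, it is the case $\varphi=1$ of [1, Theorem 5.1] and [2, Theorem 4.1].

**Theorem A.** *For each integer $\sigma>\sigma_0$, the map $\Lambda$ is an isomorphism from $\prod_iH^{\sigma+d_i}(\Omega)$ onto the closed subspace of*

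$$H^\sigma(\Omega)^N\times\prod_jH^{\sigma-l_j-1/2}(\Sigma)\times\prod_{i,\mu}H^{\sigma+d_i-2b\mu-b}(G)$$

*defined by $\mathcal C_{j,r}F=0$ for $l_j+2br+b+\frac12<\sigma$.*

Sections 3 and 4 provide the function-space tools and the necessity of our conditions. Section 5 derives a pointwise estimate from Theorem A. Section 6 uses it to solve two auxiliary problems at high smoothness, and then descends to $s_p$ by commutators. Sections 7 and 8 complete the proofs.

## 3. Dyadic families

### Three inequalities

On a Euclidean space of dimension $D$ let $\Psi(z)=|z|^{1-D}(1+|z|)^{-2}$ and $\Psi_k=(\det\delta_k)\Psi\circ\delta_k$. For $\varepsilon>0$ and any choice of scales $\kappa(k,\ell)$,

$$\Big\|\Big(\sum_\ell2^{-\varepsilon|k-\ell|}\,\Psi_{\kappa(k,\ell)}*|v_\ell|\Big)_k\Big\|_{\mathbb X}\lesssim\|(v_k)\|_{\mathbb X}.\tag{3.1}$$

To see this, fix $k-\ell$. For $\ell_q(L_p)$ use Young's inequality. For $L_p(\ell_q)$, dominate the convolution by iterated one-dimensional maximal functions, which are bounded on $L_p(\ell_q)$ by the Fefferman–Stein inequality [17]. Then sum a geometric series.

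The same summation without convolutions gives Hardy's inequalities:

$$
\begin{aligned}
\Big\|\Big(\omega_k\sum_{\ell\ge k}|v_\ell|\Big)\Big\|_{\mathbb X}&\lesssim\|(\omega_kv_k)\|_{\mathbb X}&&\text{if }\underline\omega>0,\\
\Big\|\Big(\omega_k\sum_{\ell\le k}|v_\ell|\Big)\Big\|_{\mathbb X}&\lesssim\|(\omega_kv_k)\|_{\mathbb X}&&\text{if }\overline\omega<0.
\end{aligned}\tag{3.2}
$$

Finally, let $(\xi,\epsilon_k)$ be either $(y,2^{-k})$ or $(t,2^{-2bk})$. Let $I$ be a fixed bounded interval, contained in $(-y_0,y_0)$ if $\xi=y$. For functions $a_k$ independent of $\xi$,

$$\|(a_k1_{\{\xi\in\epsilon_kI\}})\|_{\mathbb X}\asymp\|(\epsilon_k^{1/p}a_k)\|_{\mathbb X},\tag{3.3}$$

where the right side is taken on $\{\xi=0\}$. This is immediate for $\ell_q(L_p)$. For $L_p(\ell_q)$, the Fefferman–Stein inequality in $\xi$ shows that the left side is independent of $I$ up to equivalence. For $I=(c/2,c)$ the layers are disjoint, which gives (3.3).

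### Families

Define the function

$$[v]_{k,M}=\sum_{\langle\gamma\rangle\le M}2^{-k\langle\gamma\rangle}|\partial^\gamma v|,$$

using charts along $\Gamma$. An *$\omega$-family on $W$* is a sequence $v_k\in C^\infty(\overline W)$ with $\|(\omega_k[v_k]_{k,M})\|_{\mathbb X}<\infty$ for every $M$. An $\omega$-family is also an $\omega[-a]$-family for $a\ge0$.

All statements about families below are quantitative: the proofs bound each norm in the conclusion by finitely many of the norms in the hypotheses.

Fix $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$.

**Lemma 1.** *(a) Multiplication by a $C_b^\infty$ function preserves $\omega$-families. Applying $\partial^\gamma$, restricting to $x\in\Gamma$, and restricting to $t=0$ give families with weights $\omega[-\langle\gamma\rangle]$, $\omega[-1/p]$ and $\omega[-2b/p]$, respectively.*

*(b) Let $(a_{k,r})_k$ be an $\omega[-2br-2b/p]$-family on $G$, $\tilde G$ or $\Gamma$, for $0\le r\le R$. Then*

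$$\Theta_k(a_{k,0},\dots,a_{k,R}):=\chi(2^{2bk}t)\sum_{r\le R}a_{k,r}\frac{t^r}{r!}$$

*is an $\omega$-family on the corresponding cylinder.*

*Proof.* Products and derivatives are handled by the Leibniz rule. For restrictions use

$$|v|_{\xi=0}|\lesssim\epsilon_k^{-1}\int_0^{c\epsilon_k}\big(|v|+\epsilon_k|\partial_\xi v|\big)\,d\xi$$

and (3.3). Averaging over the layer $0<\xi<c\epsilon_k$ is bounded on $\mathbb X$, by Hölder's inequality or the Fefferman–Stein inequality. Part (b) follows from the Leibniz rule and (3.3). ∎

There is a Schwartz function $\phi^+$ supported in $t\ge0$ whose integral is $1$ and whose other moments all vanish [18, Theorem 4.1]. Define $S_k^+$ and $D_k^+$ using $\phi^+$ in place of $\phi$. These operators preserve vanishing for $t<t_0$, for any $t_0$.

**Lemma 2.** *On $\tilde\Omega$, $\tilde\Sigma$ and $\tilde G$ the following hold.*

*(a) If $w\in X^\omega$, then $(D_kw)$ is an $\omega$-family whose sum, in distributions, is $w$. On $\tilde\Omega$ and $\tilde\Sigma$ the same holds for $(D_k^+w)$.*

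*(b) Let $0<\underline\omega\le\overline\omega<M\in2b\mathbb N$ and $v_k\in C^M$. Then*

$$\Big\|\sum_kv_k\Big\|_{X^\omega}\lesssim\|(\omega_k[v_k]_{k,M})\|_{\mathbb X},$$

*and the series converges in $L_p$ when the right side is finite.*

*Proof.* By localization it suffices to work in Euclidean space.

(a) The symbol of $D_k^+$ is a dilate of a Schwartz function, which vanishes to infinite order at $0$ if $k\ge1$. Cutting it off to the spectrum of $D_\ell$ gives, for all $K$ and $M$,

$$[D_k^+D_\ell w]_{k,M}\lesssim2^{-K|k-\ell|}\,\Psi_\ell*|D_\ell w|.$$

The same holds for $D_k$. Sum over $\ell$ and use (3.1).

(b) Divide the symbol of $D_\ell$ by that of $(\partial_t+(-\Delta)^b)^{M/2b}$. This gives

$$|D_\ell v|\lesssim2^{-\ell M}\,\Psi_\ell*\sum_{\langle\gamma\rangle=M}|\partial^\gamma v|\quad(\ell\ge1),\qquad |D_\ell v|\lesssim\Psi_\ell*|v|\quad(\ell\ge0).\tag{3.4}$$

Use the first bound for $\ell>k$ and the second for $\ell\le k$. Then $\omega_\ell|D_\ell v_k|\lesssim2^{-\varepsilon|k-\ell|}\Psi_\ell*(\omega_k[v_k]_{k,M})$, and (3.1) applies. Convergence in $L_p$ holds because $\sum1/\omega_k<\infty$. ∎

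Lemmas 1 and 2 give the usual mapping properties. On Euclidean spaces $\partial^\gamma:X^\omega\to X^{\omega[-\langle\gamma\rangle]}$ is bounded. Multiplication by $C_b^\infty$ functions is bounded if $\underline\omega>0$. The trace at $t=0$ maps $X^\omega$ to $X^{\omega[-2b/p]}$ if $\underline\omega>2b/p$. The trace at $y=0$ maps $X^\omega$ to $X^{\omega[-1/p]}$ if $\underline\omega>1/p$.

In the last two cases $\sum D_kw$ converges uniformly in $t$, respectively $y$, with values in $L_p$. So $w$ is continuous in that variable, and its traces on $G$, $\Sigma$ or $\Gamma$ do not depend on the choice of an extension.

**Lemma 3.** *On each of $\tilde\Omega,\tilde\Sigma,\tilde G$ there is a finite decomposition of the identity, $\mathrm{Id}=\sum_\nu Y_\nu J_\nu$, independent of $\omega$, with these properties.*

- *$Y_\nu$ is the identity, or $\partial_t$, or a smooth $t$-independent spatial vector field. The field is constant on $\tilde\Omega$ and $\tilde G$, and tangent to $\Gamma$ on $\tilde\Sigma$.*
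- *$J_\nu:X^\omega\to X^{\omega[\rho_\nu]}$ is bounded, where $\rho_\nu=2b$ if $Y_\nu=\partial_t$ and $\rho_\nu=1$ otherwise.*
- *On $\tilde\Omega$ and $\tilde\Sigma$, the operator $J_\nu$ preserves support in $t\ge0$.*

*Moreover, multiplication by $a\in C_b^\infty$ is bounded on $X^\omega(\tilde\Omega)$ for every weight $\omega$.*

*Proof.* Let $\mathcal L=1+\partial_t+(-\Delta)^b$. Its inverse is convolution with a kernel supported in $t\ge0$. From its symbol, $|D_k\mathcal L^{-1}w|\lesssim2^{-2bk}\Psi_k*|D_kw|$. Hence $\mathcal L^{-1}:X^\omega\to X^{\omega[2b]}$ is bounded. The required decomposition is

$$w=\mathcal L^{-1}w+\partial_t\mathcal L^{-1}w-\sum_i\partial_{x_i}\big(\partial_{x_i}(-\Delta)^{b-1}\mathcal L^{-1}w\big).$$

On $\tilde G$ omit $\partial_t$. On $\tilde\Sigma$ apply this identity to $\chi_\nu w$ in its chart, multiply by $\chi_\nu'$, and write $\chi'_\nu\partial_{x_i}v=(\chi_\nu'\partial_{x_i})(\chi_\nu''v)$ with a larger cutoff $\chi_\nu''$.

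Finally, $aw=\sum Y_\nu(aJ_\nu w)-\sum[Y_\nu,a]J_\nu w$. So boundedness of multiplication for $\underline\omega>-K$ implies it for $\underline\omega>-K-1$, and we induct from $K=0$. ∎

It follows that $\Lambda:\tilde{\mathcal U}^\omega\to\tilde{\mathcal H}^\omega$ and $\Lambda:\mathcal U^\omega\to\mathcal H^\omega$ are bounded for $\underline\omega>s_p$. We write $\doteq$ for equality after restriction to $\Omega$, $\Sigma$ and $G$.

**Lemma 4.** *Let $W$ be $\Omega$, $\Sigma$, $G$ or $\Gamma$. Suppose $(v_k-v_{k-1})$ is an $\omega$-family on $W$, where $v_{-1}=0$. Then $(v_k)$ is an $\omega$-family under any one of these conditions:*

1. *$\|(\omega_kv_k)\|_{\mathbb X}<\infty$;*
2. *$\underline\omega>0$ and $v_k\to0$ in $L_p(W)$;*
3. *$W=\Omega$ and, for a fixed $K$, $v_k=\sum_{\langle\gamma\rangle\le K}2^{-k\langle\gamma\rangle}\partial^\gamma v_{k,\gamma}$ in $\mathcal D'(\Omega)$, with $\|(\omega_kv_{k,\gamma})_k\|_{\mathbb X}<\infty$.*

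*Proof.* Condition 2 implies condition 1 by (3.2). On $\Omega$, condition 1 is condition 3 with $K=0$. Assume condition 3, and take any positive integer $L>\overline\omega$. By (3.2),

$$\|(\omega_k2^{-k\langle\gamma\rangle}\partial^\gamma v_k)\|_{\mathbb X}<\infty\qquad\text{for }|\gamma|=L.$$

The domains $\delta_k\Omega$ satisfy the cone condition with one fixed cone. Apply Taylor's formula, averaged against a test function inside the cone (Sobolev's integral representation). It expresses a derivative of order less than $L$ at the vertex as a sum of two terms. One is the pairing of the function with a test function whose derivatives are uniformly bounded. The other is a remainder dominated by the convolution of $\Psi$ with the derivatives of order $L$.

Integrate by parts in the first term and scale back. For $|\gamma|<L$ we get

$$2^{-k\langle\gamma\rangle}|\partial^\gamma v_k|\lesssim\Psi_k*\Big(1_\Omega\sum_{\gamma'}|v_{k,\gamma'}|+1_\Omega\sum_{|\gamma'|=L}2^{-k\langle\gamma'\rangle}|\partial^{\gamma'}v_k|\Big).$$

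Now use (3.1). The same argument with $K=0$ applies on $G$, and in coordinate patches on $\Sigma$ and $\Gamma$. ∎

Let $\operatorname{Ext}$ extend a function on $\overline\Omega$ or $\overline\Sigma$ as follows. Use Seeley's operator [19], with cutoffs, across $t=\tau$ and (for $\Omega$) across $\Sigma$. Then extend by zero to $t<0$. If $v$ is smooth and $\partial_t^rv(\cdot,0)=0$ for $r\le M$, then $\operatorname{Ext}v\in C^M$.

Seeley's operator is a rapidly convergent sum of dilated reflections. Hence $\partial^\gamma\operatorname{Ext}v$, for $|\gamma|\le M$, is controlled by the $\partial^{\gamma'}v$ with $\langle\gamma'\rangle\le\langle\gamma\rangle$. This holds in $L_p$ and, for sequences, in $\mathbb X$.

**Lemma 5 (extension by zero).** *Let $(W,W_0)$ be $(\Omega,G)$ or $(\Sigma,\Gamma)$. Let $0<\underline\omega\le\overline\omega<M\in2b\mathbb N$ and $w\in X^\omega(\tilde W)$. Suppose*

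$$\mathcal J:=\sum_{r\le M}\Big\|\Big(\omega_k2^{-2bk(r+1/p)}\|\partial_t^rS_kw(\cdot,0)\|_{L_p(W_0)}\Big)\Big\|_{\ell_{q_*}}<\infty .$$

*Then there is $w^+\in X^\omega(\tilde W)$, supported in $t\ge0$, with $w^+\doteq w$ and $\|w^+\|\lesssim\|w\|+\mathcal J$.*

*Proof.* Put $a_{k,r}=\partial_t^rS_kw(\cdot,0)$. By Lemmas 1, 2(a) and 4(1), $(a_{k,r})_k$ is an $\omega[-2br-2b/p]$-family on $W_0$. So $\Theta_k=\Theta_k(a_{k,0},\dots,a_{k,M})$ is an $\omega$-family on $W$.

The functions $\hat w_k=S_kw-\Theta_k$ tend to $w$ in $L_p(W)$. Their $t$-derivatives of order at most $M$ vanish at $t=0$. Their differences form an $\omega$-family. With $\hat w_{-1}=0$, put $w^+=\sum_k\operatorname{Ext}(\hat w_k-\hat w_{k-1})$ and apply Lemma 2(b). ∎

## 4. Necessity of the conditions

Call $(F_k)$ a *data family* if its components are families with the weights that appear in $\mathcal H^\omega$. Lemma 1(a) and induction on $\mu-\varkappa_i$ show that, for a data family,

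$$
\begin{aligned}
&(v_{i,\mu}[F_k])\ \text{ is an }\omega[d_i-2b\mu-2b/p]\text{-family},\\
&(V_{j,r}[F_k])\ \text{ is an }\omega[1/p-e_{j,r}]\text{-family},\\
&(\mathcal C_{j,r}F_k)\ \text{ is an }\omega[-e_{j,r}]\text{-family on }\Gamma .
\end{aligned}\tag{4.1}
$$

Apply this to $F_k=D_k\tilde F$ and use (3.2). We obtain

$$\mathcal N_{j,r}(\tilde F)\lesssim\|\tilde F\|\qquad\text{if }e_{j,r}>\overline\omega.\tag{4.2}$$

**Lemma 6.** *Let $\underline\omega>s_p$, $\tilde u\in\tilde{\mathcal U}^\omega$, $\tilde F\in\tilde{\mathcal H}^\omega$ and $\Lambda\tilde u\doteq\tilde F$. Then $Z_k=S_k\tilde F-\Lambda S_k\tilde u$ is a data family on $(\Omega,\Sigma,G)$. Consequently $\mathcal N_{j,r}(\tilde F)\lesssim\|\tilde u\|+\|\tilde F\|$ for each $j,r$.*

*Proof.* The differences $Z_k-Z_{k-1}=D_k\tilde F-\Lambda D_k\tilde u$ form a data family. Lemma 4(2) applies to the boundary and initial components of $Z_k$. In $\Omega$ the interior component equals

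$$\mathcal L(S_k-\mathrm{Id})\mathcal L^{-1}\tilde f-A(S_k-\mathrm{Id})\tilde u .$$

Since $\underline\omega+2b>0$, (3.2) bounds the $\mathbb X$-norms of the sequences

$$\omega_k2^{2bk}(S_k-\mathrm{Id})\mathcal L^{-1}\tilde f\qquad\text{and}\qquad\omega_k2^{kd_i}(S_k-\mathrm{Id})\tilde u_i .$$

Writing $A$ in divergence form, we see that Lemma 4(3) applies. Finally $\mathcal C_{j,r}S_k\tilde F=\mathcal C_{j,r}Z_k$, so (4.1) gives the estimate. ∎

## 5. A pointwise estimate

Call a smooth function *flat* if all its derivatives vanish at $t=0$. Let $f$ and $g$ be smooth on $\tilde\Omega$ and $\tilde\Sigma$ and supported in $t\ge0$. Then $(f,g,0)$ satisfies every compatibility condition. By Theorem A, the problem $\Lambda u=(f,g,0)$ has a unique solution $u\in C^\infty(\overline\Omega)^N$. It is flat, because all $v_{i,\mu}$ vanish.

The next proof commutes the problem with monomials, as in Beals's characterization of pseudodifferential operators [20]. It follows the scheme "atoms are mapped to molecules" of Frazier and Jawerth [21].

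**Proposition 7.** *Let $L_1=\sigma_0+2b(n+2)$ and $\langle\gamma\rangle>L_1+d_i$. There are $M$ and $C$ such that, for all such $f,g$ and all $k\ge0$,*

$$|\partial^\gamma u_i|\le C\,2^{k(\langle\gamma\rangle-d_i)}\,\Psi_k*H_k\quad\text{in }\Omega,$$

*where*

$$H_k=[f]_{k,M}+1_{\{|y|<2^{-k}y_0\}}\sum_j2^{-kl_j}[g_j]_{k,M}.$$

*Here functions on $\tilde\Sigma$ are continued as constants in $y$.*

*Proof.* **Localization.** Put $n_*=n+2b$. Choose $\zeta\in C_0^\infty(\mathbb R^{n+1})$ whose integer translates sum to $1$. For $\nu\in\mathbb Z^{n+1}$ put $\zeta_\nu(z)=\zeta(\delta_kz-\nu)$. For a large $M'$, depending only on $\gamma$ and the problem, let

$$c_\nu=\sup\,[\zeta_\nu f]_{k,M'}+\sum_j2^{-kl_j}\sup\,[\zeta_\nu g_j]_{k,M'}.$$

For $M$ large, the rescaled Sobolev embedding gives

$$c_\nu\lesssim2^{kn_*}\int_{|\delta_kz-\nu|\le C}H_k(z)\,dz.\tag{5.1}$$

Fix $\nu$, and let $U$ be the flat solution with data $(\zeta_\nu f,\zeta_\nu g,0)$. For a multi-index $\theta$ put $\pi^\theta=(z-\delta_k^{-1}\nu)^\theta$. All constants below are independent of $k$ and $\nu$.

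The support of $\zeta_\nu$ has volume $O(2^{-kn_*})$ and meets $\tilde\Sigma$ in a set of area $O(2^{-k(n_*-1)})$. On this support $[\pi^\theta]_{k,M'}\lesssim2^{-k\langle\theta\rangle}$. Hence Lemma 2(b), with one term and $p=q=2$, gives

$$\|\pi^\theta\zeta_\nu f\|_{H^{\sigma+\langle\theta\rangle}}+\sum_j\|\pi^\theta\zeta_\nu g_j\|_{H^{\sigma+\langle\theta\rangle-l_j-1/2}}\lesssim c_\nu2^{k(\sigma-n_*/2)}\tag{5.2}$$

for integers $\sigma>\sigma_0$. We use only finitely many pairs $(\sigma,\theta)$, and $M'$ is chosen large enough for all of them.

**Weighted $L_2$ bounds.** We claim that

$$\sum_i\|\pi^\theta U_i\|_{H^{\sigma+\langle\theta\rangle+d_i}(\Omega)}\lesssim c_\nu2^{k(\sigma-n_*/2)}.\tag{5.3}$$

By the Leibniz rule, for any multi-index $\gamma'$,

$$\pi^\theta\partial^{\gamma'}v=\sum_{\iota\le\theta,\ \iota\le\gamma'}c_{\theta\gamma'\iota}\,\partial^{\gamma'-\iota}(\pi^{\theta-\iota}v),\qquad c_{\theta\gamma'0}=1,\tag{5.4}$$

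with numerical constants $c_{\theta\gamma'\iota}$. Therefore

$$A(\pi^\theta U)=\pi^\theta\zeta_\nu f+\sum_{0\ne\iota\le\theta}A^{\theta,\iota}(\pi^{\theta-\iota}U).$$

Here $A^{\theta,\iota}$ is independent of $k$ and $\nu$, and its $i$th column has order at most $d_i-\langle\iota\rangle$. The same identity holds for $B_j$, with orders at most $l_j+d_i-\langle\iota\rangle$.

The function $\pi^\theta U$ has zero initial data. Apply Theorem A to it at level $\sigma+\langle\theta\rangle$. This bounds the left side of (5.3) by the left side of (5.2) plus

$$\sum_{0\ne\iota\le\theta}\sum_i\|\pi^{\theta-\iota}U_i\|_{H^{\sigma+\langle\theta-\iota\rangle+d_i}(\Omega)}.$$

Induction on $|\theta|$ proves (5.3).

Now take $\sigma=\langle\gamma'\rangle-\langle\theta\rangle-d_i$. Whenever this number exceeds $\sigma_0$, (5.3) and (5.4) give

$$\|\pi^\theta\partial^{\gamma'}U_i\|_{L_2(\Omega)}\lesssim c_\nu2^{k(\langle\gamma'\rangle-\langle\theta\rangle-d_i-n_*/2)}.$$

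**Pointwise bounds.** The Sobolev embedding on $\delta_k\Omega$ reads

$$\sup_\Omega|v|\lesssim2^{kn_*/2}\sum_{|\gamma'|\le n+1}2^{-k\langle\gamma'\rangle}\|\partial^{\gamma'}v\|_{L_2(\Omega)}.$$

Apply it to $v=\pi^\theta\partial^\gamma U_i$ with $|\theta|\le n+2$. The choice of $L_1$ makes the preceding $L_2$ bound available for every term. We obtain $2^{k\langle\theta\rangle}|\pi^\theta\partial^\gamma U_i|\lesssim c_\nu2^{k(\langle\gamma\rangle-d_i)}$. Since $2^{k\langle\theta\rangle}\pi^\theta=(\delta_kz-\nu)^\theta$, this means

$$|\partial^\gamma U_i(z)|\lesssim c_\nu\,2^{k(\langle\gamma\rangle-d_i)}(1+|\delta_kz-\nu|)^{-n-2}.$$

The solution $u$ is the finite sum of these $U$ over $\nu$. Summing and using (5.1) finishes the proof. ∎

## 6. Two right inverses

Consider the operator $\mathcal P=(A,T):\mathbb U^\omega\to\mathbb F^\omega$ in two settings.

- **(+)** $Tu=(B_ju|_{\tilde\Sigma})_j$. The space $\mathbb U^\omega$ consists of the elements of $\tilde{\mathcal U}^\omega$ supported in $t\ge0$. The space $\mathbb F^\omega$ consists of the pairs $(f,g)$, as in $\tilde{\mathcal H}^\omega$, supported in $t\ge0$.
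- **(C)** $Tu=(\partial_t^\mu u_i(\cdot,0))_{\mu<\varkappa_i}$. Here $\mathbb U^\omega=\tilde{\mathcal U}^\omega$, and $\mathbb F^\omega$ consists of all pairs $(f,h)$ as in $\tilde{\mathcal H}^\omega$.

In setting (+), with $\underline\omega>s_p$, the elements of $\mathbb U^\omega$ have zero initial data, by continuity in $t$.

**Proposition 8.** *In each setting, and for each $M$, there is a linear map $R$, independent of $\omega$, with the following property. Whenever $s_p<\underline\omega\le\overline\omega<M$, the map $R:\mathbb F^\omega\to\mathbb U^\omega$ is bounded and $\mathcal PRF\doteq F$.*

We denote these maps by $R_+$ and $R_C$.

*Proof.* Fix $L_0\in2b\mathbb N$ with $L_0\ge L_1+2b$.

**Step 1: setting (+) with $\underline\omega>L_0$.** Let $u^k$ be the flat solution with data $(D_k^+f,D_k^+g,0)$, and put $U^k=\operatorname{Ext}u^k$. By Proposition 7, Lemma 2(a), (3.1) and (3.3),

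$$\|(\omega_k2^{-k(\langle\gamma\rangle-d_i)}\partial^\gamma u_i^k)\|_{\mathbb X}\lesssim\|(f,g)\|\qquad\text{if }\langle\gamma\rangle>L_1+d_i.$$

By flatness, each lower derivative is obtained by repeated integration in $t$ from a derivative with $L_1<\langle\gamma\rangle-d_i\le L_0$. This integration is bounded on $\mathbb X$ over $\Omega$. Hence, for every $L\in2b\mathbb N$ with $L\ge L_0$, the functions

$$W_k^L=\omega_k2^{-kL}\sum_i\sum_{\langle\gamma\rangle\le L+d_i}|\partial^\gamma U_i^k|$$

satisfy $\|(W_k^L)\|_{\mathbb X}\lesssim\|(f,g)\|$. By (3.4),

$$\omega_\ell2^{\ell d_i}|D_\ell U_i^k|\lesssim\frac{\omega_\ell}{\omega_k}\,2^{(k-\ell)L}\;\Psi_\ell*W_k^L .$$

Take $L=L_0$ when $k\ge\ell$, and a fixed $L>\overline\omega$ when $k<\ell$. The factor in front is then $O(2^{-\varepsilon|k-\ell|})$. By (3.1), the map $R_+(f,g)=\sum_kU^k$ is bounded into $\mathbb U^\omega$.

Since $\sum2^{kL_0}/\omega_k<\infty$, the series $\sum_k\partial^\gamma U_i^k$ converges in $L_p$ for $\langle\gamma\rangle\le L_0+d_i$. As $L_0\ge\sigma_0$, we may apply $\mathcal P$ term by term. This gives $\mathcal PR_+(f,g)\doteq(f,g)$.

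**Step 2: setting (C) with $L_0<\underline\omega\le\overline\omega<M$.** We may assume $M\in2b\mathbb N$. Let $v_{i,\mu}^k$ be the functions $v_{i,\mu}$ on $\tilde G$ computed from $(D_kf,D_kh)$, and put

$$w_i^k=\Theta_k(v_{i,0}^k,\dots,v_{i,\varkappa_i+M}^k).$$

By (4.1) and Lemma 1(b), $(w_i^k)_k$ is an $\omega[d_i]$-family. So $w=\sum_kw^k$ belongs to $\tilde{\mathcal U}^\omega$, and $Tw=h$.

The residuals $f^k=D_kf-Aw^k$ form an $\omega$-family. By the recursion defining $v_{i,\mu}$, we have $\partial_t^rf^k(\cdot,0)=0$ for $r\le M$. Lemma 2(b) therefore gives $f^+=\sum_k1_{\{t>0\}}f^k\in X^\omega$, with $f^+\doteq f-Aw$. Set $R_C(f,h)=w+R_+(f^+,0)$.

**Step 3: descent, in either setting.** Suppose the proposition holds for every $M$ under the extra assumption $\underline\omega>a$. We prove it under the assumption $\underline\omega>a-1$. Starting from $a=L_0$, finitely many such steps complete the proof.

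Let $R$ be the known operator for $M+2b$. Let $\max(s_p,a-1)<\underline\omega\le\overline\omega<M$. Then $R$ is bounded for the weights $\omega[1]$ and $\omega[2b]$. Take $(f,\eta)\in\mathbb F^\omega$.

Using Lemma 3 on $\tilde\Omega$, put

$$u'=\sum_\nu Y_\nu R(J_\nu f,0),\qquad f'=\sum_\nu[A,Y_\nu]R(J_\nu f,0).$$

Since $R(J_\nu f,0)\in\mathbb U^{\omega[\rho_\nu]}$, we have $u'\in\mathbb U^\omega$. Also $Au'\doteq f+f'$.

Next put $\eta'=\eta-Tu'$. Let $\mathrm{Id}=\sum Y_\nu'J_\nu'$ be the decomposition of Lemma 3 on $\tilde\Sigma$ or $\tilde G$, according to the setting. Extend the tangential fields on $\Gamma$ to compactly supported fields on $\mathbb R^n$, so that every $Y'_\nu$ acts on $\tilde\Omega$. Put $w_\nu=R(0,J'_\nu\eta')$ and

$$u''=\sum_\nu Y_\nu'w_\nu,\qquad f''=\sum_\nu[A,Y'_\nu]w_\nu,\qquad\eta''=\sum_\nu(TY'_\nu-Y'_\nu T)w_\nu .$$

Then $u''\in\mathbb U^\omega$, $Au''\doteq f''$ and $Tu''\doteq\eta'+\eta''$.

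Commutation with $\partial_t$, or with a $t$-independent spatial vector field, does not raise the weighted order of a differential operator. In setting (+), tangency gives $(TY_\nu'-Y_\nu'T)w=([B_j,Y'_\nu]w|_{\tilde\Sigma})_j$. In setting (C), this commutator is zero. Hence the error $(f'+f'',\eta'')$ lies in $\mathbb F^{\omega[1]}$, with norm $\lesssim\|(f,\eta)\|$.

The map

$$(f,\eta)\mapsto u'+u''-R(f'+f'',\eta'')$$

is the required right inverse. It does not depend on $\omega$. In setting (+), every operation used preserves support in $t\ge0$. ∎

## 7. Proof of Theorem 1

Boundedness was shown in Section 3. Lemma 6 gives the necessity of $\mathcal N(\tilde F)<\infty$ for every extension, and the bound $\|\Lambda u\|_{\mathcal Q^\omega}\lesssim\|u\|$.

**Existence.** We reduce to zero initial data, as in [4]. Let $\tilde F=(f,g,h)$ satisfy $\mathcal N(\tilde F)<\infty$. Put

$$u^0=R_C(f,h),\qquad g_j^0=B_ju^0|_{\tilde\Sigma},\qquad g'=g-g^0 .$$

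Since $\Lambda u^0\doteq(f,g^0,h)$, Lemma 6 gives $\mathcal N_{j,r}(f,g^0,h)\lesssim\|\tilde F\|$. Together with (4.2), this yields

$$\mathcal N_{j,r}(0,g',0)\lesssim\|\tilde F\|+\mathcal N(\tilde F)\qquad\text{for each }j,r.$$

Now $\mathcal C_{j,r}S_k(0,g',0)=\partial_t^rS_kg_j'(\cdot,0)$. So these bounds are exactly the hypothesis of Lemma 5 for $g_j'$ and the weight $\omega[-l_j-1/p]$. We obtain $g^+\doteq g'$ supported in $t\ge0$. Then $u=u^0+R_+(0,g^+)$ satisfies

$$\Lambda u\doteq\tilde F,\qquad\|u\|\lesssim\|\tilde F\|+\mathcal N(\tilde F).$$

**Uniqueness.** Let $u\in\mathcal U^\omega$ and $\Lambda u=0$. Choose $s$ with $s_p<s<\underline\omega$. By embedding, we may assume that we are in case B with $q=1$ and $\omega=\lambda^s$. We work in setting (+), and write $\mathbb U^s,\mathbb F^s$ for the spaces with weight $\lambda^s$.

Choose $s'>s$ so large that the elements of $\mathbb U^{s'}$ restrict to $\prod_iH^{\sigma_0+1+d_i}(\Omega)$. Take $R_+$ from Proposition 8 with $M>s'$. The uniqueness in Theorem A gives

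$$V\doteq R_+\mathcal PV\quad(V\in\mathbb U^{s'}),\qquad R_+F\doteq0\quad(F\in\mathbb F^{s'},\ F\doteq0).\tag{7.1}$$

Let $\tilde u$ be an extension of $u$. By Lemma 6 with $\tilde F=0$, the sequence $(\Lambda S_k\tilde u)$ is a data family on $(\Omega,\Sigma,G)$. By (4.1), the functions $\partial_t^rS_k\tilde u_i(\cdot,0)=v_{i,r}[\Lambda S_k\tilde u]$ satisfy the hypothesis of Lemma 5 for the weight $\omega[d_i]$. Thus $u$ has an extension $U\in\mathbb U^s$.

Since $q=1$, Lemma 2 shows that $S_k^+U\to U$ in $\mathbb U^s$. Also $S_k^+U\in\mathbb U^{s'}$. By (7.1) and continuity,

$$U\doteq R_+(f,g),\qquad\text{where }(f,g)=\mathcal PU\doteq0.$$

By (7.1) again, it suffices to approximate $(f,g)$ in $\mathbb F^s$ by elements of $\mathbb F^{s'}$ that vanish on $\Omega$ and $\Sigma$. The function $g$ vanishes for $t<\tau$, so $S_k^+g$ is such an approximation of $g$.

The distribution $f$ vanishes on all of $G\times(-\infty,\tau)$. Indeed, each $\partial_t^\beta U_i$ with $\beta<\varkappa_i$ is continuous in $t$ with values in $L_p$. So for $\psi\in C_0^\infty(G)$, the distribution $t\mapsto\langle f_j(\cdot,t),\psi\rangle$ is the derivative of a continuous function. It vanishes on $(-\infty,0)$ and on $(0,\tau)$, hence on $(-\infty,\tau)$.

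Split $f$ by a finite partition of unity in $x$, so that each piece is supported either away from $\Gamma$ or in a small ball centered on $\Gamma$. Mollify each piece with the dilates of a $C_0^\infty$ kernel of integral $1$ supported in $t>0$. For a boundary piece, also place the $x$-support of the kernel in a narrow cone around the outward normal.

At small scales the mollified pieces vanish on $\Omega$. They are supported in $t\ge0$ and belong to $X^{\lambda^{s'}}$. Their sum converges to $f$ in $X^{\lambda^s}$, because each dyadic block converges in $L_p$ and $q=1$. Hence $u=0$. ∎

## 8. Proofs of Theorems 2 and 3

### Proof of Theorem 2

In both parts $\underline\omega>e-1/p=l_j+2br+2b/p$. Every trace $\partial_t^\rho f_i(\cdot,0)$ entering $V_{j,r}$ has $2b\rho\le l_j+2br$, so it exists. Put $\varphi=\omega[-e]$ and

$$V_\ell=V_{j,r}[D_\ell\tilde F],\qquad\Phi_\ell=\partial_t^rD_\ell\tilde g_j .$$

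These form a $\varphi[1/p]$-family on $G$ and a $\varphi[2b/p]$-family on $\Sigma$. Their sums converge in $L_p$ to $V_{j,r}[F]$ and $\partial_t^rg_j$.

(a) Here $\underline\varphi>0$. The traces defining $\mathcal C_{j,r}F$ exist, and

$$\mathcal C_{j,r}S_k\tilde F=\mathcal C_{j,r}F-\sum_{\ell>k}\mathcal C_{j,r}D_\ell\tilde F .$$

By (4.1) and (3.2), the last sum, multiplied by $\varphi_k$, has $\mathbb X$-norm $\lesssim\|\tilde F\|$. Since $\varphi_k\to\infty$, the assertion follows.

(b) Put $Y_\ell(x,y)=\Phi_\ell(x,y^{2b})-V_\ell(x+y\mathbf n(x))$ and $Y=\sum_\ell Y_\ell$. Let $\|\cdot\|_{(k)}$ be the $L_p$ norm on $\Gamma\times(2^{-k-1}y_0,2^{-k}y_0)$ for the measure $d\Gamma\,dy/y$. Then

$$I_{j,r}(F)\asymp\big\|(\varphi_k\|Y\|_{(k)})\big\|_{\ell_p},\qquad\sum_{\ell\le k}Y_\ell(\cdot,0)=\mathcal C_{j,r}S_k\tilde F .$$

The numbers

$$a_\ell=2^{\ell/p}\big\|[V_\ell]_{\ell,2}\big\|_{L_p(G)}+2^{2b\ell/p}\big\|[\Phi_\ell]_{\ell,4b}\big\|_{L_p(\Sigma)}$$

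satisfy $\|(\varphi_\ell a_\ell)\|_{\ell_p}\lesssim\|\tilde F\|$.

For $\ell>k$, a change of variables gives

$$\|Y_\ell\|_{(k)}\lesssim2^{k/p}\|V_\ell\|_p+2^{2bk/p}\|\Phi_\ell\|_p\lesssim2^{(k-\ell)/p}a_\ell .$$

For $\ell\le k$, the one-dimensional Sobolev inequality gives $\sup_y\|\partial_yV_\ell\|_{L_p(\Gamma)}\lesssim2^\ell a_\ell$ and $\sup_t\|\partial_t\Phi_\ell\|_{L_p(\Gamma)}\lesssim2^{2b\ell}a_\ell$. So $\|Y_\ell-Y_\ell(\cdot,0)\|_{(k)}\lesssim2^{\ell-k}a_\ell$. Therefore

$$\Big|\,\|Y\|_{(k)}-(\log2)^{1/p}\|\mathcal C_{j,r}S_k\tilde F\|_{L_p(\Gamma)}\Big|\lesssim\sum_{\ell\le k}2^{\ell-k}a_\ell+\sum_{\ell>k}2^{(k-\ell)/p}a_\ell .$$

Multiply by $\varphi_k$ and take $\ell_p$ norms. Since $-1/p<\underline\varphi\le\overline\varphi<1$, (3.2) bounds the right side by $C\|\tilde F\|$. ∎

### Proof of Theorem 3

Since $\Lambda$ is bounded and injective, closedness of the range is equivalent to the stated estimate by the open mapping theorem. If no $e_{j,r}$ lies in $[\underline\omega,\overline\omega]$, the estimate follows from Theorems 1 and 2(a).

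Conversely, assume the estimate. Fix $j,r$, and put $e=e_{j,r}$ and $\varphi=\omega[-e]$. We must show that $\underline\varphi>0$ or $\overline\varphi<0$.

**Step 1: a scalar inequality.** Let $(a_k)_{k\ge0}$ be a finitely supported sequence of numbers. Put $a_{-1}=0$ and $c_k=a_k-a_{k-1}$. We claim that

$$\|(\varphi_ka_k)\|_{\ell_{q_*}}\lesssim\|(\varphi_kc_k)\|_{\ell_{q_*}}=:K .\tag{8.1}$$

Put $\vartheta_k(t)=\chi(2^{2bk}t)t^r/r!$. Let $\tilde F$ have the single nonzero component $g_j=\sum_kc_k\vartheta_k$. By Lemma 1(b), $(c_k\vartheta_k)$ is an $\omega[-l_j-1/p]$-family on $\tilde\Sigma$ with norms $\lesssim K$. Thus $\|\tilde F\|\lesssim K$.

Since $\sum c_k=0$, the function $g_j$ vanishes near $t=0$. By Theorem A the problem with these data has a smooth solution. The assumed estimate and Lemma 6 give $\mathcal N_{j,r}(\tilde F)\lesssim K$.

By Lemma 4(2), the functions $v_k=S_kg_j-\sum_{\ell\le k}c_\ell\vartheta_\ell$ form an $\omega[-l_j-1/p]$-family on $\Sigma$ with norms $\lesssim K$. Hence

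$$\partial_t^rv_k(\cdot,0)=\mathcal C_{j,r}S_k\tilde F-a_k$$

is a $\varphi$-family on $\Gamma$ with norms $\lesssim K$. This proves (8.1).

**Step 2: the indices.** What remains is a statement about the approximate point spectrum of a weighted shift; compare [22]. We prove it with exponential weights, in the manner of Combes and Thomas [23].

Let $m_k=2^{-\varepsilon|k-k_0|}$ with $0<\varepsilon\le1$. Apply (8.1) to $(m_ka_k)$ and note that

$$|m_ka_k-m_{k-1}a_{k-1}|\le2m_k|c_k|+(2^\varepsilon-1)m_k|a_k| .$$

For a small $\varepsilon$, independent of $k_0$, the last term can be absorbed. So (8.1) holds with $\varphi_km_k$ in place of $\varphi_k$, uniformly in $k_0$.

Let $k_0\ge L\ge1$, and let $(a_k)$ be the indicator of $k_0-L\le k<k_0+L$. We obtain

$$\varphi_{k_0}\le C2^{-\varepsilon L}\max(\varphi_{k_0-L},\varphi_{k_0+L}).$$

Fix $L$ with $C2^{-\varepsilon L}\le\frac12$, and put $x_\nu=\varphi_{\nu L}$. Then $2x_\nu\le\max(x_{\nu-1},x_{\nu+1})$ for all $\nu\ge1$.

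If $2x_\nu\le x_{\nu-1}$ for all $\nu\ge1$, then $\overline\varphi\le-1/L$. Otherwise $x_{\nu+1}\ge2x_\nu$ for some $\nu$. The inequality at $\nu+1$ then forces $x_{\nu+2}\ge2x_{\nu+1}$, and so on, whence $\underline\varphi\ge1/L$. In both cases $e\notin[\underline\omega,\overline\omega]$. ∎

### The threshold cannot be lowered in general

Let $\omega=\lambda^s$ with $s$ slightly below $2b(1/p-1)$. Let $u$ have the single nonzero component

$$u_i=\partial_t\big(\chi(2^{2bk}t)\,t^{\varkappa_i}/\varkappa_i!\big).$$

Then $\partial_t^{\varkappa_i-1}u_i(\cdot,0)=1$. Applying Lemma 2(b) before differentiating, with a cutoff in $x$, gives $\|u\|_{\mathcal U^\omega}\lesssim2^{k(s+2b-2b/p)}\to0$.

Next suppose that $B_j$ contains $\partial_y^\mu u_i$, where $\mu=l_j+d_i$, with a coefficient that is not identically zero. Let $s$ be slightly below $l_j+1/p$, and take

$$u_i=\partial_y\big(\chi(2^ky)\,y^{\mu+1}/(\mu+1)!\big).$$

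Then $B_ju|_\Sigma$ equals that coefficient, while $\|u\|_{\mathcal U^\omega}\lesssim2^{k(s-l_j-1/p)}\to0$.

By embedding, the same sequences work for all smaller $s$. So if a boundary operator with the largest $l_j$ contains a normal derivative of full order, then for every $s<s_p$ the map $\Lambda$ is not continuous from $\mathcal U^{\lambda^s}$ even into distributions.
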